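\documentclass[11pt]{article}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{fullpage}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\card}[1]{\left| #1 \right|}

\title{A short proof that intersecting families of permutations\\ are typically trivial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A family of permutations is \emph{$t$-intersecting} if every two of its members agree in at least $t$ places, and \emph{trivial} if there are $t$ places in which all its members agree. Balogh, Das, Delcourt, Liu and Sharifzadeh showed that, for fixed $t$, almost all $t$-intersecting families in $S_n$ are trivial, and found their number asymptotically. The known proofs combine a set-pairs inequality with a stability theorem, which in turn rests on representation theory or on spread approximations.

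We give a two-page proof that uses none of these tools and assumes no extremal result. It is based on one observation: if a family of partial permutations has no small cover, then a random permutation is very likely to miss one of its members.
\end{abstract}

\section{Introduction} \label{sec:intro}

An extremal theorem identifies the largest objects with a given property, and it is natural to ask whether a typical object with the property is just a part of a largest one. For intersecting families, whose study goes back to Erd\H{o}s, Ko and Rado~\cite{ekr}, this question was taken up by Balogh, Das, Delcourt, Liu and Sharifzadeh~\cite{bddls}. The purpose of this note is to prove their theorem on permutations from first principles. We state it in Section~\ref{subsec-perm} and compare our argument with earlier ones in Section~\ref{subsec-earlier}.

\subsection{Permutations} \label{subsec-perm}

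We view a permutation $\sigma \in S_n$ as the set of \emph{cells} $\{(i,\sigma(i)) : i \in [n]\}$ in the $n \times n$ grid, and call any subset of a permutation a \emph{partial permutation}. A family $\cF \subseteq S_n$ is \emph{$t$-intersecting} if $\card{\sigma \cap \pi} \ge t$ for all $\sigma, \pi \in \cF$. A \emph{$t$-coset} consists of the $(n-t)!$ permutations containing a given partial permutation of size $t$, and a family is \emph{trivial} if it lies in a $t$-coset.

Confirming a conjecture of Deza and Frankl~\cite{df}, Ellis, Friedgut and Pilpel~\cite{efp} showed that for large $n$ no $t$-intersecting family is larger than a $t$-coset. The corresponding counting result is~\cite[Theorem~1.1]{bddls}, which we state together with the error term that its proof provides.

\begin{theorem}[Balogh--Das--Delcourt--Liu--Sharifzadeh] \label{thm-main}
Fix $t \ge 1$ and let $n \to \infty$. Then $S_n$ contains
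\[ \left( \binom{n}{t}^2 t! + o(1) \right) 2^{(n-t)!} \]
$t$-intersecting families, and at most $2^{(1 - 1/e + o(1))(n-t)!}$ of them are non-trivial. In particular, almost all $t$-intersecting families are trivial.
\end{theorem}

\subsection{Earlier proofs} \label{subsec-earlier}

The proof in~\cite{bddls} has two ingredients. One is a bound on the number of maximal families, obtained from F\"uredi's version~\cite{fur} of the Bollob\'as set-pairs inequality. The other is Ellis's bound~\cite{ellis} on the size of a non-trivial family, which builds on~\cite{efp} and the representation theory of $S_n$. Bounds of the latter kind have since been obtained by Kupavskii and Zakharov~\cite{kz}, using spread approximations and the spread lemma of Alweiss, Lovett, Wu and Zhang~\cite{alwz}, and by Keller, Lifshitz, Minzer and Sheinfeld~\cite{klms}, using hypercontractivity. Li, Yang and Zhang~\cite{lyz} recently extended the asymptotic count to all $t \le (n-1)/2$. They keep the first ingredient, and replace the second by the stability theorem of Keller, Kupavskii, Lifshitz and Sheinfeld~\cite{kkls}.

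Our proof does not consider maximal families, and it establishes the stability it needs directly (Proposition~\ref{prop-stab}). That statement is not new: sharper ones were proved by Ellis~\cite{ellis} for large families, and by Wen and Lv~\cite{wl} in general. What we contribute is its short derivation, and the resulting route to Theorem~\ref{thm-main}.

The derivation starts by choosing a maximal popular set of cells $S$, which is the usual first step of a spread approximation~\cite{alwz,kz}. The closest argument we know is~\cite[Lemma~3.1]{lyz}, a step towards a theorem on cross-intersecting families. There one also chooses such a set $S$, and then bounds the number of permutations that meet every member of its link, by means of a martingale inequality. That bound is useful only when each cell lies in an $o(n^{-1/2})$ proportion of the link, and the set $S$ may have more than $t$ cells. Our Lemma~\ref{lem-cover} is already strong enough when this proportion is of order $1/\ln n$. As a result $\card{S} \le t$, and a single application finds the $t$-coset, with no iteration or further analysis.

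\medskip

Section~\ref{sec-meth} contains the lemma and the stability statement, Section~\ref{sec-count} the proof of Theorem~\ref{thm-main}, and Section~\ref{sec-cr} some closing remarks.

Throughout, $[n] = \{1, \dots, n\}$. For a family $\cF \subseteq S_n$ and a set of cells $S$ we write $\cF[S] = \{\sigma \in \cF : S \subseteq \sigma\}$. A \emph{cover} of a family $\cA$ of partial permutations is a set of cells that meets every member of $\cA$. The number of derangements of $[m]$ is denoted by $d_m$; recall that $d_m = (1/e + o(1))\, m!$.

\section{The method} \label{sec-meth}

We proceed in two steps. First we show that a family with no small cover is covered by few permutations. We then deduce that every $t$-intersecting family lies almost entirely in one $t$-coset.

\subsection{Covers} \label{sec-meth-cover}

The following lemma refines the branching argument of Erd\H{o}s and Lov\'asz~\cite{el}, in which a cover is discovered one element at a time. Counting branches alone would give the useless bound $n^L (n-L)!$. We gain a constant factor at each step by a standard switching.

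\begin{lemma} \label{lem-cover}
Let $L$ be an integer with $1 \le L \le n/6$, and let $\cA$ be a family of partial permutations of $[n]$ that has no cover with fewer than $L$ cells. Then at most $e^{-L/16}\, n!$ permutations are covers of $\cA$.
\end{lemma}

\begin{proof}
Let $\pi \in S_n$ be uniformly random. We examine $\pi$ in at most $L$ rounds, asking questions of the form `does this cell belong to $\pi$?' and making all choices by some fixed rule. At any moment, let $P$ and $Z$ be the sets of cells for which the answer has been yes and no, respectively.

Each round will add at most one cell to $P$. At the start of a round we therefore have $\card{P} < L$, and can choose $\sigma \in \cA$ disjoint from $P$. Ask about the cells of $\sigma$ one at a time, and end the round at the first yes. If there is no yes, then $\pi$ misses $\sigma$ and we stop. Thus, if $\pi$ covers $\cA$, all $L$ rounds end with a yes.

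We claim that, whatever the previous answers, the next answer is yes with conditional probability at most $2/n$. Let $c = (i,j) \notin P$ be the cell in question. Given the previous answers, $\pi$ is uniformly distributed on
\[ \Omega = \{ \rho \in S_n : P \subseteq \rho, \ \rho \cap Z = \emptyset \}. \]
Take $\rho \in \Omega$ with $c \in \rho$, take $i' \in [n]$, and form $\rho'$ from $\rho$ by exchanging the values at $i$ and $i'$ (so $\rho' = \rho$ if $i' = i$). Then $\rho' \in \Omega$ unless
\[ (i', \rho(i')) \in P, \qquad (i, \rho(i')) \in Z \qquad \text{or} \qquad (i', j) \in Z. \]
We have $\card{P} < L$, and $Z$ has at most $L$ cells in any row or column, since it lies in a union of at most $L$ partial permutations. Hence $\rho' \in \Omega$ for at least $n - 3L \ge n/2$ values of $i'$. Moreover, $\rho'$ determines $i' = (\rho')^{-1}(j)$, and then $\rho$. It follows that $\frac{n}{2} \card{\Omega[\{c\}]} \le \card{\Omega}$, as claimed.

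A round has at most $n$ questions. Given the earlier rounds, it therefore contains no yes with probability at least $(1 - 2/n)^n \ge 1/16$, where we used $n \ge 4$. So $\pi$ covers $\cA$ with probability at most $(15/16)^L \le e^{-L/16}$.
\end{proof}

\subsection{Stability} \label{sec-meth-stab}

\begin{prop} \label{prop-stab}
Fix $t \ge 1$ and let $n$ be sufficiently large. For every $t$-intersecting family $\cF \subseteq S_n$ there is a $t$-coset $\cC$ with $\card{\cF \setminus \cC} \le (n-t)!/\sqrt{n}$.
\end{prop}

\begin{proof}
Put $s = (n-t)!/\sqrt{n}$ and $L = \lceil 16(t+1) \ln n \rceil$. For large $n$ we have $L \le n/6$,
\begin{equation} \label{eq-param}
L^{t+1} (n-t-1)! \le s \qquad \text{and} \qquad e^{-L/16}\, n! \le n^{-t-1}\, n! \le s.
\end{equation}
We may assume that $\card{\cF} > s$, as otherwise any $t$-coset will do.

Call a set of cells $S$ \emph{popular} if $\card{\cF[S]} \ge L^{-\card{S}} \card{\cF}$. The empty set is popular. No set of size $t+1$ is popular, by the first inequality in~\eqref{eq-param}, since such a set lies in at most $(n-t-1)!$ permutations. Let $S$ be a largest popular set among those of size at most $t$. Then $\cF[S]$ is non-empty, so $S$ is a partial permutation, and for every cell $c \notin S$ we have
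\[ \card{\cF[S \cup \{c\}]} < L^{-\card{S}-1} \card{\cF} \le \card{\cF[S]} / L. \]
In other words, every cell lies in less than a $1/L$ proportion of the members of the link
\[ \cA = \{ \sigma \setminus S : \sigma \in \cF[S] \}. \]
Hence $\cA$ has no cover with fewer than $L$ cells.

Suppose that $\pi \in \cF$ and $\card{\pi \cap S} < t$. As $\cF$ is $t$-intersecting, $\pi$ must meet each $\sigma \in \cF[S]$ outside $S$, and so $\pi$ covers $\cA$. By Lemma~\ref{lem-cover} and~\eqref{eq-param}, there are at most $s$ such $\pi$. Since $\card{\cF} > s$, some member of $\cF$ contains at least $t$ cells of $S$, which forces $\card{S} = t$. The members of $\cF$ with $\card{\pi \cap S} < t$ are then exactly those outside the $t$-coset $\cC = S_n[S]$.
\end{proof}

\section{Counting intersecting families of permutations} \label{sec-count}

We now count families according to the part that lies outside a $t$-coset, much as Frankl and Kupavskii~\cite{fk} count intersecting hypergraphs by their distance from a star. By Proposition~\ref{prop-stab} there are few choices for this part. If it is non-empty, the following well-known observation (see, for example,~\cite{ellis,lyz}) rules out a constant proportion of the coset.

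\begin{lemma} \label{lem-derange}
If $\cC$ is a $t$-coset and $\pi \in S_n \setminus \cC$, then at least $d_{n-t}$ permutations $\sigma \in \cC$ satisfy $\card{\sigma \cap \pi} < t$.
\end{lemma}

\begin{proof}
Let $\cC = S_n[S]$. The rows and columns not used by $S$ form a grid of order $n-t$. Extend the cells of $\pi$ in this grid to a permutation $\rho$ of the grid. Exactly $d_{n-t}$ members $\sigma$ of $\cC$ are disjoint from $\rho$, and for each of them $\sigma \cap \pi = S \cap \pi$ is a proper subset of $S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Write $N = (n-t)!$ and $s = N/\sqrt{n}$. There are $T = \binom{n}{t}^2 t! \le n^{2t}$ partial permutations of size $t$, and hence $T$ choices for a $t$-coset.

Let $\cF$ be a non-trivial $t$-intersecting family. By Proposition~\ref{prop-stab}, some $t$-coset $\cC$ satisfies $1 \le \card{\cF \setminus \cC} \le s$. Given $\cC$, the number of possibilities for $\cF \setminus \cC$ is at most
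\[ \sum_{j \le s} \binom{n!}{j} \le \left( \frac{e\, n!}{s} \right)^s \le \left( e\, n^{t + 1/2} \right)^{N/\sqrt{n}} = 2^{o(N)}. \]
Given also $\cF \setminus \cC$, apply Lemma~\ref{lem-derange} to one of its members. This excludes $d_{n-t}$ specified permutations from $\cF \cap \cC$, leaving at most $2^{N - d_{n-t}}$ possibilities for $\cF \cap \cC$. The number of non-trivial $t$-intersecting families is therefore at most
\[ T \cdot 2^{o(N)} \cdot 2^{N - d_{n-t}} = 2^{(1 - 1/e + o(1)) N} = o\left(2^N\right). \]

The trivial families are counted as in~\cite{bddls}. Each $t$-coset has $2^N$ subfamilies, all of them $t$-intersecting, and two distinct $t$-cosets share at most $(n-t-1)!$ permutations. By inclusion--exclusion, the number of trivial families lies between $T 2^N - \binom{T}{2} 2^{(n-t-1)!}$ and $T 2^N$, so it equals $(T + o(1)) 2^N$. Adding the two counts proves the theorem.
\end{proof}

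\section{Concluding remarks} \label{sec-cr}

Proposition~\ref{prop-stab} and Lemma~\ref{lem-derange} also show that, for fixed $t$ and large $n$, a non-trivial $t$-intersecting family has at most
\[ (n-t)! - d_{n-t} + (n-t)!/\sqrt{n} = \left(1 - 1/e + o(1)\right)(n-t)! \]
members. This gives a short proof of the Deza--Frankl conjecture, including uniqueness of the extremal families, and of the asymptotic form of Ellis's stability theorem. These are the only results on the sizes of intersecting families used for the sparse versions of Theorem~\ref{thm-main} in~\cite[Theorems~1.2 and~1.3]{bddls}. Those versions therefore no longer need representation theory either, although they still use the bound on the number of maximal families.

The paper~\cite{bddls} also contains separate theorems on hypergraphs and vector spaces, which we have not reproved. Nor does our argument reach the range $t \le (n-1)/2$ of~\cite{lyz}, since~\eqref{eq-param} requires $L^{t+1}$ to be smaller than $n$. Lemma~\ref{lem-cover} itself allows $L$ to be linear in $n$, and it would be interesting to know whether it leads to an equally short proof when $t$ is linear in $n$.

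\end{document}
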